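# Sharp posterior contraction and minimax rates for decompounding Gaussian mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compound Poisson process whose jump density is a Gaussian location mixture is observed at $n$ times with spacing $\Delta$. Put $T=n\Delta$. Gugushvili, van der Meulen and Spreij proved that a Dirichlet mixture posterior contracts at rate $(\log T)^\kappa/\sqrt T$, where $\kappa\ge1$ depends on the tails of the base measure. We show that the exact worst-case rate of this posterior is $\log T/\sqrt{T\log\log T}$. The upper bound needs no tail condition and also holds for the intensity and the jump density themselves. The matching lower bound holds for every admissible prior. We then show that the minimax rate is the faster $\sqrt{\log T/(T\log\log T)}$ and construct a posterior that attains it. The bounds are uniform over bounded $\Delta$.

## 1. Introduction

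### 1.1 Setting

Let $\phi_\sigma$ be the centred normal density with standard deviation $\sigma$, and put $\phi=\phi_1$. Let $\mathcal N_s$ be the centred normal law with variance $s$. Write $f_{H,\sigma}=H*\phi_\sigma$.

Fix $A>0$, $0<\underline\lambda<\overline\lambda$, $0<\underline\sigma<\overline\sigma$ and $\overline\Delta<\infty$. As in [1], the true Lévy density $\nu_0=\lambda_0f_0$ belongs to
$$\Theta=\{\lambda f_{H,\sigma}:\ \lambda\in[\underline\lambda,\overline\lambda],\ \sigma\in[\underline\sigma,\overline\sigma],\ H\in\mathcal P_A\},$$
where $\mathcal P_A$ is the set of probability measures on $[-A,A]$ with the weak topology.

For $0<\Delta\le\overline\Delta$ and $\nu=\lambda f$, the increments $Z=(Z_1,\dots,Z_n)$ are i.i.d. with law
$$Q_\nu=e^{-\lambda\Delta}\sum_{j\ge0}\Delta^j\nu^{*j}/j!.$$
With $h^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$, the loss used in [1] is
$$d(\nu,\nu')=h(Q_\nu,Q_{\nu'})/\sqrt\Delta .$$

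We consider priors $\Pi$ satisfying the following condition.

**(P)** The parameters $\lambda,\sigma,H$ are independent. The laws of $\lambda$ and $\sigma$ are supported on $[\underline\lambda,\overline\lambda]$ and $[\underline\sigma,\overline\sigma]$ and have densities bounded away from zero there. $H$ is a Dirichlet process whose finite base measure $\alpha$ on $\mathbb R$ dominates a positive multiple of Lebesgue measure on $[-A,A]$.

Every prior allowed in [1] satisfies (P). Throughout,
$$T=n\Delta,\qquad L=\log T,\qquad K=\frac{L}{\log L},\qquad \rho=\sqrt{\frac{KL}{T}},\qquad r=\sqrt{\frac KT}.$$

### 1.2 Previous results

Theorem 1 of [1] also assumes $\alpha(|z|>t)\lesssim e^{-bt^\delta}$. It gives contraction in $d$ at rate $L^\kappa/\sqrt T$, with $\kappa=\max(2/\delta,1/2)+1/2$. The authors note that the minimax rate is unknown. I know of no later improvement for this model. Later Bayesian work on decompounding treats other classes and priors: Hölder Lévy densities [2], discrete jumps [3], and approximate Bayesian computation under $L^2$ loss [4].

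More is known when one samples directly from $f_0$.

- For Dirichlet mixtures, the benchmark is the rate $\log n/\sqrt n$ of Ghosal and van der Vaart [5]. It is still the rate used in recent work [6, 7]. I know of no lower bound for this posterior beyond the minimax bound.
- For known variance and compactly supported finite-mixture priors, moment matching gives the order $\log n/\sqrt{n\log\log n}$; see the Gaussian analysis in [8].
- For known variance and compactly supported $H$, Chen and Wu [9] proved that the minimax squared Hellinger risk is of order $\log n/(n\log\log n)$, matching a lower bound of Polyanskiy and Wu [10].
- For sub-Gaussian $H$, Hundrieser and Manole [11] proved that the nonparametric maximum likelihood estimator attains the minimax order $\log n/n$.

These direct-sampling results do not cover compounded observations.

### 1.3 New results

Constants $c,C>0$ may change from line to line. They depend only on the bounds fixed above and on the prior in (P). The same holds for the meaning of "$T$ large", which is assumed throughout. We write $E_0,P_0$ for expectation and probability under $\nu_0$.

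**Theorem 1 (upper bound).** Under (P) there is a constant $M$ such that, for all large $T$,
$$\sup_{\nu_0\in\Theta}E_0\,\Pi\big(d(\nu,\nu_0)+|\lambda-\lambda_0|+\|f-f_0\|_1>M\rho\ \big|\ Z\big)\le e^{-KL}.$$

**Theorem 2 (matching lower bound).** Assume (P). Fix $\lambda_0\in[\underline\lambda,\overline\lambda]$, $\sigma_0\in[\underline\sigma,\overline\sigma)$ and a sequence $\Delta_n\le\overline\Delta$ with $n\Delta_n\to\infty$. Let $\bar f$ be the posterior mean of $f$. There is $c_*>0$ such that the quantity
$$e_n(H_0)=E_0\Pi(\|f-f_0\|_1\le c_*\rho\mid Z)+P_0(\|\bar f-f_0\|_1\le c_*\rho),\qquad f_0=f_{H_0,\sigma_0},$$
satisfies:

(a) $\inf_{H_0\in\mathcal P_A}e_n(H_0)\to0$;

(b) $\liminf_n e_n(H_0)=0$ for every $H_0$ in a dense $G_\delta$ subset of $\mathcal P_A$.

By Lemma 1 below, a $d$-ball of radius $c\rho$ lies inside the $L^1$-ball in Theorem 2 when $c$ is small. So in neither loss can $\rho$ be replaced by a sequence $o(\rho)$, even if the constants may depend on the truth.

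**Theorem 3 (minimax rate, attained by a posterior).** For all large $T$,
$$c\,r^2\le\inf_{\hat\nu}\sup_{\nu_0\in\Theta}E_0\,d^2(\hat\nu,\nu_0)\le C\,r^2 .$$
The lower bound holds even when $\lambda_0$ and $\sigma_0$ are known. Moreover, there is a prior $\Pi'$ on $\Theta$, depending on $(n,\Delta)$ but not on the data, with
$$\sup_{\nu_0\in\Theta}E_0\int\big(d(\nu,\nu_0)+|\lambda-\lambda_0|+\|f-f_0\|_1\big)^2\,d\Pi'(\nu\mid Z)\le Cr^2 .$$

Theorem 1 improves the rate of [1] by the factor $L^{\kappa-1}\sqrt{\log L}$, for the same prior. It also removes the tail condition and controls $(\lambda,f)$ directly. Theorem 2 shows that no further improvement is possible for that prior. Theorem 3 gains a further factor $\sqrt L$ by changing the prior, and no method does better in $d$. In particular, the Dirichlet mixture posterior is not minimax. The prior $\Pi'$ is a theoretical construction and is not intended for computation.

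Theorems 1 and 2 also hold for direct sampling (Corollary 4). This determines the exact logarithmic factor for the location-mixture posterior of [5] with compactly supported true mixing distribution.

**Methods and credit.** We use moment matching as in [5, 12], the dimension arguments of Le Cam and Birgé [13], priors on nets [14], and convolution inverses as in [2, 15]. Polynomial approximation is used to bound the local entropy of Gaussian mixtures in [9]. The proof of Theorem 2 combines a prior-mass comparison in the style of Castillo [16] with a change of measure in the style of Brown and Low [17]. Its main new ingredients are Lemmas 6 and 7.

## 2. Tools

For measures, $\|\cdot\|_1$ is the total variation norm and $\hat\mu(t)=\int e^{it\theta}d\mu(\theta)$. For $u\in L^1$ put $u^\circ=u-(\int u)\delta_0$. Then $Q_\nu=\exp(\Delta\nu^\circ)$ in the convolution algebra of finite measures.

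Let $q_\nu$ be the density of $Q_\nu$ with respect to $\delta_0+\mathrm{Leb}$, and abbreviate $Q_0=Q_{\nu_0}$, $q_0=q_{\nu_0}$. Put
$$\Lambda_\nu=\prod_{i\le n}\frac{q_\nu}{q_0}(Z_i),\qquad \chi^2(\nu_0,\nu)=\int\frac{(\nu_0-\nu)^2}{\nu}.$$

**Lemma 1.** For positive Lévy densities with masses in $[\underline\lambda,\overline\lambda]$,
$$d^2(\nu,\nu_0)\le\|\nu-\nu_0\|_1,\qquad E_0\Lambda_\nu^{-1}=E_\nu\Lambda_\nu^{-2}\le e^{T\chi^2(\nu_0,\nu)},\tag{1}$$
$$|\lambda-\lambda_0|+\|f-f_0\|_1+\|\nu-\nu_0\|_1\le C\,d(\nu,\nu_0).\tag{2}$$

*Proof.* For the Poisson processes of jumps on $[0,\Delta]$, the Hellinger affinity is $\exp(-\frac\Delta2\int(\sqrt\nu-\sqrt{\nu_0})^2)$. Under $\nu$, the second moment of the likelihood ratio of $\nu_0$ to $\nu$ is $\exp(\Delta\chi^2(\nu_0,\nu))$. The data processing inequality gives (1).

Both increment laws put mass at most $\overline\lambda\Delta$ off zero. By Cauchy–Schwarz,
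$$\|Q_\nu-Q_0\|_1\le2\int_{x\ne0}|q_\nu-q_0|\le4\overline\lambda^{1/2}\Delta\,d(\nu,\nu_0).$$
Let $u=(\nu-\nu_0)^\circ$ and
$$w=\exp(\Delta u)-\delta_0=\exp(-\Delta\nu_0^\circ)*(Q_\nu-Q_0).$$
Then $\|w\|_1\le C\Delta\, d(\nu,\nu_0)$.

If $d(\nu,\nu_0)$ is below a small constant, then $\|w\|_1\le1/2$. The power series $\log(\delta_0+w)$ then converges and has norm at most $2\|w\|_1$. Its Fourier transform and $\Delta\hat u$ are both continuous logarithms of $1+\hat w$ vanishing at $0$, so they coincide. Hence $\|\nu-\nu_0\|_1\le Cd(\nu,\nu_0)$. For larger $d(\nu,\nu_0)$ this inequality is trivial.

Finally, $|\lambda-\lambda_0|\le\|\nu-\nu_0\|_1$ and $\|f-f_0\|_1\le2\|\nu-\nu_0\|_1/\underline\lambda$. ∎

Let $He_j$ be the probabilists' Hermite polynomials, and let $m_j(\mu)$ be the moments of a signed measure $\mu$. Since $\int He_j\,(\mu*\phi)=m_j(\mu)$, Parseval's identity and scaling give
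$$\|\mu*\phi_\sigma\|_1^2\le\int\frac{(\mu*\phi_\sigma)^2}{\phi_\sigma}=\sum_{j\ge0}\frac{m_j(\mu)^2}{\sigma^{2j}j!}.\tag{3}$$
Likewise, truncating the Hermite expansion at degree $m$ leaves a squared $L^1$ error of at most the sum over $j>m$. We use this only for compactly supported measures and their convolutions with $\mathcal N_s$, $s<\sigma^2$. For these the integral is finite.

**Lemma 2.** Under (P) there is a constant $C_0$ with the following property. Let $\nu_0=\lambda_0f_{H_0,\sigma_0}\in\Theta$. Suppose some $H'\in\mathcal P_A$ with at most $N\le T$ atoms satisfies $\|f_{H',\sigma_0}-f_0\|_1\le T^{-2}$. Then, for every measurable parameter set $S$ and every test $\zeta$,
$$E_0\Pi(S\mid Z)\le E_0\zeta+\Big(T^{C_0N}\int_SE_\nu(1-\zeta)\,d\Pi\Big)^{1/2}.$$

*Proof.* By stick-breaking [18], $H=\sum_iB_i\prod_{j<i}(1-B_j)\delta_{\theta_i}$, with independent $B_i\sim\mathrm{Beta}(1,\alpha(\mathbb R))$ and $\theta_i\sim\alpha/\alpha(\mathbb R)$. Write $H'$ in the same form, with parameters $B_i',\theta_i'$ for $i\le N$ and $B_N'=1$.

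Let $\mathcal B$ be the event that $\lambda$, $\sigma$ and all $B_i,\theta_i$ with $i\le N$ lie within $T^{-4}$ of $\lambda_0,\sigma_0,B_i',\theta_i'$ respectively, and that these $\theta_i$ lie in $[-A,A]$. This involves $2N+2$ independent conditions, each of probability at least $T^{-C}$. So $\Pi(\mathcal B)\ge T^{-CN}$.

On $\mathcal B$ we have $\|\nu-\nu_0\|_1\le CT^{-2}$ and $f(x)\ge\frac12\phi_\sigma(|x|+A)$. Also $f_0(x)\le\phi_{\sigma_0}((|x|-A)_+)$. Since $|\sigma-\sigma_0|\le T^{-4}$, it follows that $\int\nu_0^3/\nu^2\le C$. Therefore
$$\chi^2(\nu_0,\nu)\le\|\nu-\nu_0\|_1^{1/2}\Big(\int\frac{|\nu-\nu_0|^3}{\nu^2}\Big)^{1/2}\le\frac CT .$$

Put $Y=\int\Lambda_\nu\,d\Pi$. Jensen's inequality on $\mathcal B$ and (1) give $E_0Y^{-1}\le C/\Pi(\mathcal B)\le T^{C_0N}$. Using $x\le\sqrt x$ on $[0,1]$,
$$(1-\zeta)\Pi(S\mid Z)\le Y^{-1/2}\Big((1-\zeta)\int_S\Lambda_\nu\,d\Pi\Big)^{1/2}.$$
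Cauchy–Schwarz and Fubini finish the proof. ∎

Given a probability measure $P^0$ and $R>0$, define a norm on finite signed measures by
$$\|u\|_{(R)}=\sup_{\psi\in\mathcal F_R}\int\psi\,du\le\|u\|_1,\qquad\mathcal F_R=\{\psi:\ |\psi|\le1,\ P^0\psi^2\le R^2\}.$$

**Lemma 3.**

(a) If $h(P,P^0)\ge R$, then $\|P-P^0\|_{(R)}\ge R\,h(P,P^0)/2$.

(b) If $h(P,P^0)\le R$ and $h(P',P^0)\le R$, then $\|P-P^0\|_{(R)}\le4R^2$ and $h^2(P,P')\le5\|P-P'\|_{(R)}$.

*Proof.* For any probability measures $P,P'$ and any $|\psi|\le1$,
$$P\psi^2\le2P'\psi^2+2h^2(P,P').\tag{4}$$
In terms of densities, the function $\psi_{P,P'}=(p-p')/(p+p')$ satisfies
$$h^2(P,P')\le\int\psi_{P,P'}\,d(P-P')=(P+P')\psi_{P,P'}^2\le2h^2(P,P').$$
For (a), use the function $R\psi_{P,P^0}/(2h(P,P^0))\in\mathcal F_R$.

For (b), Cauchy–Schwarz and (4) give, for $\psi\in\mathcal F_R$,
$$\int\psi\,d(P-P^0)\le R\,(2P\psi^2+2P^0\psi^2)^{1/2}\le4R^2.$$
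Also $P^0\psi_{P,P'}^2\le4h^2(P,P')+2R^2\le18R^2$, so $\psi_{P,P'}/5\in\mathcal F_R$. ∎

**Lemma 4.** Let $V$ be a $D$-dimensional space of finite signed measures. There is a test of $P^0$, based on $n$ i.i.d. observations, with type I error at most $9^De^{-cnR^2}$. Its type II error is at most $e^{-cnR^2}$ at every $P$ such that
$$h(P,P^0)\ge R\qquad\text{and}\qquad\inf_{u\in V}\|P-P^0-u\|_1\le R^2/16.$$

*Proof.* Take a $1/4$-net of the unit sphere of $(V,\|\cdot\|_{(R)})$ with at most $9^D$ points. For each net point $u$ choose $\psi\in\mathcal F_R$ with $\int\psi\,du\ge3/4$. These finitely many functions satisfy $\max_\psi\int\psi\,du\ge\|u\|_{(R)}/2$ for all $u\in V$.

Reject when $\max_\psi(\mathbb P_n-P^0)\psi>R^2/16$, where $\mathbb P_n$ is the empirical measure. Bernstein's inequality gives the type I bound.

For $P$ as stated, put $h=h(P,P^0)$. By Lemma 3(a), one of the chosen functions has
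$$(P-P^0)\psi\ge\tfrac12\big(\tfrac12Rh-\tfrac1{16}R^2\big)-\tfrac1{16}R^2\ge Rh/8.$$
Acceptance therefore forces $(P-\mathbb P_n)\psi\ge Rh/16$. By (4), $P\psi^2\le4h^2$. Bernstein's inequality gives the type II bound. ∎

## 3. Proof of Theorem 1

**Prior mass.** Let $m=\lceil5K\rceil$. By Carathéodory's theorem, some $H'\in\mathcal P_A$ with at most $m+1\le6K$ atoms has the same first $m$ moments as $H_0$. By (3),
$$\|f_{H',\sigma_0}-f_0\|_1^2\le4\sum_{j>m}\frac{(A/\underline\sigma)^{2j}}{j!}=T^{-5+o(1)}.$$
So Lemma 2 applies with $N\le6K$.

**One test against all alternatives.** We use no sieve, which is why no tail condition on $\alpha$ is needed.

Replace each observation outside $[-L,L]$ by a symbol $\dagger$, and call the resulting law $\widetilde Q_\nu$. Since $E_0(\cosh Z_1-1)\le C\Delta$, we have $\widetilde Q_0(\dagger)\le C\Delta/T$. The region $|x|>L$ contributes to $h^2(Q_\nu,Q_0)$ at most
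$$\widetilde Q_\nu(\dagger)+\widetilde Q_0(\dagger)\le2\Big(\widetilde Q_\nu(\dagger)^{1/2}-\widetilde Q_0(\dagger)^{1/2}\Big)^2+3\widetilde Q_0(\dagger).$$
Thus
$$h^2(Q_\nu,Q_0)\le2h^2(\widetilde Q_\nu,\widetilde Q_0)+C\Delta/T.\tag{5}$$

Let $V'$ be the space of real trigonometric polynomials on $[-L,L]$ with frequencies $\omega_j=\pi j/(2L)$, $|\omega_j|\le2\sqrt L/\underline\sigma$. Its dimension is $O(L^{3/2})$.

We claim that every translate $\phi_{\underline\sigma}(\cdot-\theta)$ is within $C/T$ of $V'$ in $L^1[-L,L]$. For $|\theta|>2L$, approximate it by zero. For $|\theta|\le2L$, use Poisson summation:
$$\sum_j\phi_{\underline\sigma}(x-\theta+4Lj)=\frac1{4L}\sum_je^{-\underline\sigma^2\omega_j^2/2}e^{i\omega_j(x-\theta)}.$$
In $L^1[-L,L]$, the terms $j\ne0$ on the left contribute $O(e^{-cL^2})$. The frequencies omitted from $V'$ on the right contribute $O(Le^{-2L})$. This proves the claim.

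For any $H$ on $\mathbb R$ and any $\sigma\ge\underline\sigma$, the continuous part of $Q_\nu$ is a mixture of these translates with total mass at most $\overline\lambda\Delta$. Hence $\widetilde Q_\nu-\widetilde Q_0$ is within $C\Delta/T$ of
$$V=V'+\mathrm{span}(\delta_0,\delta_\dagger,\widetilde Q_0).$$

Apply Lemma 4 with $P^0=\widetilde Q_0$ and $R=M\sqrt\Delta\,\rho/2$, so that $nR^2=M^2KL/4$. By (5), the type II bound applies to every $\nu$ with $d(\nu,\nu_0)>M\rho$. Lemma 2 yields
$$E_0\Pi(d(\nu,\nu_0)>M\rho\mid Z)\le e^{CL^{3/2}-cM^2KL}+e^{(6C_0-cM^2)KL/2}.$$
Since $L^{3/2}=o(KL)$, this is at most $e^{-KL}$ for large $M$. Now apply (2) and enlarge $M$. ∎

## 4. Proof of Theorem 2

We start from a mixture $f_*$ with $J\asymp K$ atoms. Fitting $f_*$ with a slightly smaller bandwidth requires many more atoms, so the posterior gives such bandwidths mass of order at most $T^{-J}$. We then perturb $f_*$ by a small multiple of $\rho$, in a direction that only those smaller bandwidths can fit. The perturbation is too small to overcome the factor $T^{-J}$.

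### 4.1 Three lemmas

For $k\ge2A$ put $t_j=(j-\frac{k+1}2)/k$ for $1\le j\le k$. For $a\in\mathbb C^k$ put $p_a(\theta)=\sum_ja_je^{it_j\theta}$.

**Lemma 5.** For distinct $y_1,\dots,y_k\in[-2A,2A]$,
$$\max_l|p_a(y_l)|\ge(4k)^{-k}\,\|a\|_1\,\min_l\prod_{j\ne l}|y_l-y_j|.$$

*Proof.* Up to a unimodular factor, $p_a$ is a polynomial of degree at most $k-1$ in $z=e^{i\theta/k}$. The points $z_l=e^{iy_l/k}$ satisfy $|z_l-z_j|\ge|y_l-y_j|/(2k)$. Apply Lagrange interpolation, noting that the coefficients of $\prod_{j\ne l}(z-z_j)$ have $\ell^1$ norm at most $2^{k-1}$. ∎

**Lemma 6 (anti-concentration of the Dirichlet process).** Let $F$ be a probability measure with $\int|p_a|^2dF\ge\eta\|a\|_2^2$ for all $a\in\mathbb C^k$. If $0<\delta\le\eta/(4k)$, then
$$\Pi\Big(\sup_{|t|\le1}|\hat H(t)-\hat F(t)|\le\delta\Big)\le C\delta^{-1}(C\delta/\eta)^k.$$
Here $C$ depends only on $\alpha(\mathbb R)$.

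*Proof.* Let $G=\sum_ls_l\delta_{\theta_l}$, where the $(s_l,\theta_l)$ form a Poisson process with intensity $s^{-1}e^{-s}ds\,\alpha(d\theta)$. Then $H=G/G(\mathbb R)$ is the Dirichlet process, and it is independent of the gamma variable $G(\mathbb R)$ [19]. Let
$$\mathcal E=\Big\{G:\ \sup_{|t|\le1}|\hat G(t)-\hat F(t)|\le2\delta\Big\}.$$
Since $\Pr(|G(\mathbb R)-1|\le\delta)\ge c\delta$, it suffices to show that $\Pr(\mathcal E)\le(C\delta/\eta)^k$.

On $\mathcal E$, the Hermitian matrix $\Gamma=(\hat G(t_j-t_l))_{j,l}$ has smallest eigenvalue at least $\eta-2k\delta\ge\eta/2$. Put $W(\theta_1,\dots,\theta_k)=(e^{it_j\theta_l})_{j,l}$. By the Cauchy–Binet formula,
$$\det\Gamma=\frac1{k!}\sum_{l_1,\dots,l_k\text{ distinct}}s_{l_1}\cdots s_{l_k}\,|\det W(\theta_{l_1},\dots,\theta_{l_k})|^2 .$$
Multiply by $1_{\mathcal E}$ and apply the multivariate Mecke formula [20, Theorem 4.4]. The factors $s_l$ cancel the factors $s^{-1}$ in the intensity, which gives
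$$\Big(\frac\eta2\Big)^k\Pr(\mathcal E)\le\frac1{k!}\int_{\det W\ne0}|\det W|^2\ E\,\mathrm{Leb}\Big\{s\in\mathbb R_+^k:\ G+\sum_{l\le k}s_l\delta_{\theta_l}\in\mathcal E\Big\}\,\alpha^k(d\theta).$$

Any two points $s,s'$ of the set in braces satisfy $\|W(s-s')\|_2\le4\delta\sqrt k$. The matrix $W^*W$ is real, because the frequencies are symmetric about zero. So the set lies in an ellipsoid of volume at most $(C\delta)^k/|\det W|$.

Hadamard's inequality gives $|\det W|\le k^{k/2}\le k!$. The right side is therefore at most $(C\delta\,\alpha(\mathbb R))^k$. ∎

The next lemma supplies the direction of perturbation. It is essential that $\|\gamma\|_\infty$ and $\int w^2/\phi$ stay bounded as $J$ grows.

**Lemma 7.** Fix $B\ge1$ and an integer $b\ge1$. There is $C=C(B,b)$ such that the following holds for all large $J$. Let $I\subset[-B,B]$ be a closed interval of length at least $1/B$ containing $0$, and let $x_1,\dots,x_J\in I$. Then there are a real function $\gamma$ and a signed measure $\mu$ on $I$ of total mass zero such that $g=\gamma*\phi$ and $w=\mu*\phi$ satisfy:

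(i) $\|\gamma\|_\infty\le C$, and $0\le g(x_j+y)\le|y|^{2b}(C+|y|)^{4bJ}$ for all $j$ and all real $y$;

(ii) $\|\mu\|_1\le J^{CJ}$, $\int w^2/\phi\le4$ and $\int\gamma w\ge3/4$.

*Proof. Construction of $\gamma$.* Put $D=4bJ$ and $\Psi(t)=t^De^{-t^2/8}$ for $t>0$. The maximum of $\Psi$ is at $\xi=2\sqrt D$, and $\Psi(\xi)\ge1$. Since $(\log\Psi)''\le-1/4$,
$$\Psi(t)\le\Psi(\xi)e^{-(t-\xi)^2/8}.\tag{6}$$
Define an entire function $g$ and a real function $\gamma$ by
$$g(z)=\frac{e^{-3z^2/8}}{\Psi(\xi)}\prod_{j=1}^J(z^2-x_j^2)^{2b},\qquad\gamma(x)=\int g(x+iy)\phi(y)\,dy.$$
The bounds on $g$ in (i) are immediate. The measure $\phi(x)\phi(y)\,dx\,dy$ is rotation invariant, so the mean value property gives $\gamma*\phi=g$. The double integral involved converges absolutely because $3/8<1/2$.

Put $B_x=(x^2+B^2)^{1/2}$. From $|z^2-x_j^2|\le|z|^2+B^2$ we get
$$|g(x+iy)|e^{-y^2/2}\le e^{B^2/8-x^2/4}\,\frac{\Psi\big((y^2+B_x^2)^{1/2}\big)}{\Psi(\xi)}.$$
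The argument of $\Psi$ in the numerator lies in $[|y|,|y|+B_x]$. By (6), the fraction is at most $\exp(-\mathrm{dist}(|y|,[\xi-B_x,\xi])^2/8)$. Its integral over $y$ is thus at most $2B_x+C$. Hence
$$|\gamma(x)|\le C(1+|x|)e^{-x^2/4}\le C,$$
which proves (i).

Both sides of $\gamma*\phi=g$ extend to entire functions, so the identity holds at $i\xi$. With $v(x)=\cos(\xi x)\phi(x)$, taking real parts gives
$$\int\gamma v=e^{-\xi^2/2}g(i\xi)=\frac{e^{-\xi^2/8}\prod_j(\xi^2+x_j^2)^{2b}}{\Psi(\xi)}\ge1.\tag{7}$$

*Construction of $\mu$.* Let $y_0,\dots,y_m$ be equally spaced points spanning $I$, with Lagrange basis polynomials $\mathcal L_0,\dots,\mathcal L_m$. Put $\mu_1=\sum_l\mathrm{Re}\,\mathcal L_l(i\xi)\,\delta_{y_l}$. Then $m_j(\mu_1)=\mathrm{Re}\,(i\xi)^j$ for $0\le j\le m$, and
$$\|\mu_1\|_1\le\sum_{l=0}^m\frac{(\xi+B)^m(Bm)^m}{l!\,(m-l)!}\le(C\xi)^m.$$
Consequently $|m_j(\mu_1)-\mathrm{Re}\,(i\xi)^j|\le(C_1\xi)^j$ for $j>m$, with $C_1$ independent of $m$.

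Choose $m=\lceil2eC_1^2\xi^2\rceil=O(J)$ and set $\mu=e^{-\xi^2/2}(\mu_1-\delta_0)$. Then $\mu$ has mass zero and $\|\mu\|_1\le J^{CJ}$. Since $\int He_j\,v=e^{-\xi^2/2}\mathrm{Re}\,(i\xi)^j$, Parseval's identity gives
$$\int\frac{(w-v)^2}\phi\le e^{-\xi^2}\Big(1+\sum_{j>m}\frac{(C_1\xi)^{2j}}{j!}\Big)\le2e^{-\xi^2}.$$
Together with $\int v^2/\phi\le1$, $\|\gamma\|_\infty\le C$ and (7), this proves (ii). ∎

### 4.2 The construction

Fix $A'\in[A/2,A)$ and any $H^\sharp\in\mathcal P_{A'}$. We construct $H_0=H_{0,n}\in\mathcal P_A$ such that
$$H_{0,n}\to H^\sharp\qquad\text{and}\qquad e_n(H_{0,n})\to0.\tag{8}$$
The threshold for "$T$ large" may now depend on $A'$. No other constant depends on $A'$ or $H^\sharp$.

With $C_0$ from Lemma 2, set
$$\ell=\lceil4C_0\rceil+8,\quad b=16\ell,\quad\tau=T^{-1/b},\quad J=\lfloor\beta K\rfloor,\quad k=\ell J,\quad s=J^{-2}.$$
Finitely many factors of the form $J^{CJ}$ occur below, each with $C$ independent of $\beta\in(0,1]$. Since $J^{CJ}\le T^{C\beta}$, we can fix $\beta$ so small that each of them is at most $T^{1/16}$.

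Let $\theta_1,\dots,\theta_J$ be equally spaced points spanning $[-A',A']$. Their spacing lies in $[A/J,4A/J]$. Move the mass of $H^\sharp$ to the nearest of these points, and mix the result with the uniform law on the points, giving the latter weight $1/J$. The resulting measure $H_*$ has all weights at least $J^{-2}$, and $H_*\to H^\sharp$. Put
$$\sigma_1^2=\sigma_0^2+s,\qquad\sigma_*^2=\sigma_1^2+\tau,\qquad f_*=f_{H_*,\sigma_*},\qquad\nu_*=\lambda_0f_*.$$
Since $\sigma_0<\overline\sigma$, we have $\nu_*\in\Theta$. Define the statistic
$$X=\Pi(\sigma<\sigma_1\mid Z).$$

**Step 1: under $\nu_*$, the posterior rejects $\sigma<\sigma_1$.** Fix $\sigma\in[\underline\sigma,\sigma_1)$. Then $f_*=F*\phi_\sigma$, where $F=H_**\mathcal N_{s'}$ and $s'=\sigma_*^2-\sigma^2\in[\tau,\overline\sigma^2]$. The density of $F$ is at least $cJ^{-2}$ on each of the disjoint intervals $[\theta_j,\theta_j+\sqrt\tau]$.

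For $u\in[0,1]$, apply Lemma 5 to the $k$ points
$$\theta_j+(l+u)\sqrt\tau/\ell,\qquad1\le j\le J,\quad0\le l<\ell.$$
Each product of distances in that lemma is at least $(\sqrt\tau/\ell)^{\ell-1}(A/(2J))^k$. Squaring and integrating over $u$ gives
$$\int|p_a|^2dF\ge\tau^\ell J^{-CJ}\|a\|_2^2\ge T^{-1/8}\|a\|_2^2 .$$

Let $M$ be as in Theorem 1. If $\|f_{H,\sigma}-f_*\|_1\le M\rho$, then $|\hat H-\hat F|\le e^{\overline\sigma^2/2}M\rho$ on $[-1,1]$. Apply Lemma 6 and integrate over $\sigma$. The set $S=\{\sigma<\sigma_1,\ \|f-f_*\|_1\le M\rho\}$ then satisfies
$$\Pi(S)\le CT^{1/2}(CLT^{-3/8})^k\le T^{-\ell J/4}.$$
Lemma 2, with truth $\nu_*$, $N=J$ and $\zeta=0$, gives $E_{\nu_*}\Pi(S\mid Z)\le T^{-J}$. Theorem 1 bounds the expected posterior mass of $\{\|f-f_*\|_1>M\rho\}$ by $T^{-K}$. Hence
$$E_{\nu_*}X\le2T^{-J}.\tag{9}$$

**Step 2: the perturbed truth.** Let $\bar\theta$ be the mean of $H_*$. Apply Lemma 7 to the images of $[-A',A']$ and of the $\theta_j$ under $x\mapsto(x-\bar\theta)/\sigma_1$. Transfer $\gamma$ and $\mu$ back to the original coordinate, keeping their names. Now $\mu$ is supported on $[-A',A']$, and
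$$g=\gamma*\phi_{\sigma_1}\ge0,\qquad w=\mu*\phi_{\sigma_1},\qquad\int\frac{w^2}{\phi_{\sigma_1}(\cdot-\bar\theta)}\le4,\qquad\int\gamma w\ge\frac34.$$
Write $C_\gamma$ for the constant bounding $\|\gamma\|_\infty$. Since $H_**\mathcal N_\tau$ has mean $\bar\theta$ and bounded variance, Jensen's inequality gives $f_*\ge c\,\phi_{\sigma_1}(\cdot-\bar\theta)$. So $\int w^2/f_*\le C$.

For a constant $\varepsilon\in(0,1)$ to be chosen, put
$$U=H_**\mathcal N_{s+\tau},\qquad\widetilde H=U-\varepsilon\rho\,\mu*\mathcal N_s .$$
The grid spacing is $O(\sqrt s)$. So for $y\in[\theta_j,\theta_{j+1}]$ and all $x$,
$$\phi_{\sqrt s}(x-y)\le C\big(\phi_{\sqrt s}(x-\theta_j)+\phi_{\sqrt s}(x-\theta_{j+1})\big).$$
Also $\mathcal N_s\le\sqrt2\,\mathcal N_{s+\tau}$, because $\tau\le s$. Hence
$$\rho\,|\mu|*\mathcal N_s\le\rho J^{CJ}U=o(1)\,U.$$
Thus $\widetilde H$ is a probability measure and $\widetilde H\le2U$. Its mass outside $[-A,A]$ is at most $4e^{-(A-A')^2J^2/4}\le T^{-2}$.

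Let $H_0$ be $\widetilde H$ conditioned on $[-A,A]$. Then $H_0\to H^\sharp$, and
$$f_0=f_{H_0,\sigma_0}=f_*-\varepsilon\rho\,w+e,\qquad\|e\|_1\le2T^{-2},\quad|e|\le3f_*.\tag{10}$$

**Step 3: change of measure.** By (10), $T\chi^2(\nu_0,\nu_*)\le C\varepsilon^2KL+o(1)$. Fix $\varepsilon$ so that $C\varepsilon^2\le\beta/4$. Then $e^{T\chi^2(\nu_0,\nu_*)}\le2T^{J/2}$. Since $0\le X\le1$, Cauchy–Schwarz, (1) and (9) give
$$E_0X\le\big(2T^{-J}\cdot2T^{J/2}\big)^{1/2}=2T^{-J/4}.\tag{11}$$

**Step 4: separation.** By Lemma 7(i) and the standard bounds on Gaussian moments,
$$\int\gamma f_*=\int g\,d(H_**\mathcal N_\tau)\le\tau^bJ^{CJ}\le T^{-15/16}=o(\rho).$$
So (10) gives $\int\gamma f_0\le-\varepsilon\rho/2$. On the other hand, for every $H$ on $\mathbb R$ and every $\sigma\ge\sigma_1$,
$$\int\gamma f_{H,\sigma}=\int g\,d(H*\mathcal N_{\sigma^2-\sigma_1^2})\ge0.$$

Put $c_*=\varepsilon/(4C_\gamma)$. Then $\sigma\ge\sigma_1$ implies $\|f-f_0\|_1\ge2c_*\rho$, and therefore
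$$\Pi(\|f-f_0\|_1\le c_*\rho\mid Z)\le X.$$
Moreover $\int\gamma\bar f\ge-C_\gamma X$, so $\|\bar f-f_0\|_1\le c_*\rho$ forces $X\ge c_*\rho$. By (11) and Markov's inequality,
$$e_n(H_0)\le2T^{-J/4}\big(1+(c_*\rho)^{-1}\big)\to0.$$
This proves (8), and hence part (a).

**Step 5: a fixed truth.** The map $H_0\mapsto f_{H_0,\sigma_0}$ is continuous into $L^1$ by Scheffé's lemma. By (1), for fixed $n$ the law of $Z$ is continuous in $H_0$ in total variation. The balls defining $e_n$ are closed, so the reverse Fatou lemma shows that $e_n$ is upper semicontinuous.

Therefore each set $O_N=\bigcup_{n\ge N}\{e_n<1/N\}$ is open. It is dense by (8), because the admissible measures $H^\sharp$ are dense in $\mathcal P_A$. Since $\mathcal P_A$ is compact and metrizable, Baire's theorem shows that $\bigcap_NO_N$ is a dense $G_\delta$. This proves (b). ∎

**Corollary 4 (direct sampling).** Suppose $Z_1,\dots,Z_n$ are i.i.d. from $f_0=f_{H_0,\sigma_0}$, and $(H,\sigma)$ has a prior as in (P). Then Theorems 1 and 2 hold with $T=n$, $d=h$ and $\lambda$ omitted.

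*Proof.* Repeat Sections 2–4 with $\lambda=\Delta=1$ and with $Q_\nu$ replaced by the law with density $f$. Lemma 1 is replaced by the elementary facts $h^2\le\|f-f_0\|_1\le2h$ and $E_0\Lambda_f^{-1}=(1+\chi^2(f_0,f))^n$. The only other properties of $Q_\nu$ used were the tail bound and the mixture representation in Section 3, and both still hold. ∎

## 5. Proof of Theorem 3

### 5.1 Local entropy with unknown variance

Put $\varsigma_i^2=\underline\sigma^2+i/L$ for $i\ge0$. Cover $\Theta$ by the $O(L)$ cells $\Theta_i$ on which $\varsigma_i^2\le\sigma^2\le\varsigma_{i+1}^2$. Let $m=\lceil8K\rceil$ and
$$V_i=\{p\,\phi_{\varsigma_i}:\ p\text{ a real polynomial of degree at most }m\}.$$

Each $\nu\in\Theta_i$ equals $\lambda(H*\mathcal N_s)*\phi_{\varsigma_i}$ with $0\le s\le1/L\le1/m$. The $j$th moment of $H*\mathcal N_s$ is at most $(A+\sqrt{sj})^j$ in absolute value. So the terms of (3) with $j>m$ are at most $(C/m)^j$, and their sum is at most $T^{-8+o(1)}$. Thus
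$$\inf_{u\in V_i}\|\nu-u\|_1\le T^{-3}\qquad(\nu\in\Theta_i).\tag{12}$$

**Lemma 8.** Let $\nu_0\in\Theta$ and $R\ge T^{-1/2}$. The ball $\{\nu\in\Theta:d(\nu,\nu_0)\le R\}$ is covered by $e^{CK}$ balls of $d$-radius $R/2$ with centres in $\Theta$.

*Proof.* By (1), $d$ is bounded on $\Theta$, so we may assume $R\le C$. Taking $P^0=Q_0$, define a norm on $L^1$ by
$$\mathsf N(u)=\|Q_0*u^\circ\|_{(R\sqrt\Delta)}+R\|u\|_1\le C\|u\|_1 .$$

Let $\nu,\nu'$ lie in the ball. Put $a=\Delta(\nu-\nu_0)^\circ$ and $a'=\Delta(\nu'-\nu_0)^\circ$. By (2), both have total variation norm at most $C\Delta R$. The exponential series gives
$$\|\exp a-\exp a'-(a-a')\|_1\le\|a-a'\|_1\,(e^{C\Delta R}-1).$$
Convolving with $Q_0$, we obtain
$$\|Q_\nu-Q_{\nu'}-\Delta\,Q_0*(\nu-\nu')^\circ\|_1\le C\Delta R\,\|\nu-\nu'\|_1 .$$
Combining this with (2) and the two bounds in Lemma 3(b) gives
$$\mathsf N(\nu-\nu_0)\le CR^2,\qquad d^2(\nu,\nu')\le C\,\mathsf N(\nu-\nu').$$

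So a subset of the ball that is $R/2$-separated in $d$ is $cR^2$-separated in $\mathsf N$ and has $\mathsf N$-diameter at most $CR^2$. Replace its points in $\Theta_i$ by their approximants from (12). This changes $\mathsf N$-distances by $O(T^{-3})=o(R^2)$. Comparing volumes in $V_i$, there are at most $C^{m+1}$ such points. Summing over the cells gives at most $e^{CK}$ points. A maximal separated set provides the cover. ∎

### 5.2 The likelihood at a nearby point

**Lemma 9.** Suppose $\nu_0,\nu_1\in\Theta_i$ and $d(\nu_0,\nu_1)\le r$. Then for every $t>0$,
$$P_0(\Lambda_{\nu_1}<e^{-t})\le2/T+e^{CK-t}.$$

*Proof.* By (12) and (2), we can write $\nu_0-\nu_1=p\,\phi_{\varsigma_i}+e$, with $\deg p\le m$, $\|e\|_1\le2T^{-3}$ and $\|p\,\phi_{\varsigma_i}\|_1\le Cr$. Hence $\int_{|x|\le\sqrt K}|p|\le e^{CK}r$.

Expand $p$ in Legendre polynomials on $[-\sqrt K,\sqrt K]$. The $j$th standard Legendre polynomial is bounded at $y$ by $(2\max(1,|y|))^j$. So for $|x|\le x_T:=A+3\overline\sigma\sqrt L$,
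$$|p(x)|\le(m+1)^2\big(C\sqrt{\log L}\big)^me^{CK}r=T^{-1/2+o(1)}.$$
On the same range, $\nu_1(x)\ge c\,\phi_{\varsigma_i}(|x|+A)\ge e^{-C\sqrt L}\phi_{\varsigma_i}(x)$. Thus $|p|\phi_{\varsigma_i}\le\nu_1/L$ there. The mass of $\nu_0$ outside this range is at most $T^{-3}$. It follows that
$$\nu':=\min\{\nu_0,(1+1/L)\nu_1\}\qquad\text{satisfies}\qquad\|\nu_0-\nu'\|_1\le3T^{-3}.$$

Let $Q'=e^{-\lambda_0\Delta}\sum_{0\le j\le L}\Delta^j(\nu')^{*j}/j!$. Then $Q'\le Q_0$, and $Q'\le C_2Q_{\nu_1}$ with $C_2=e^{1+\overline\lambda\,\overline\Delta}$. Moreover
$$\|Q_0-Q'\|_1\le3\Delta T^{-3}+\sum_{j>L}(\overline\lambda\Delta)^j/j!\le\Delta T^{-2}.$$

Let $\Omega=\{q_0\le2C_2q_{\nu_1}\}$. On $\Omega^c$ we have $Q'\le Q_0/2$, so $Q_0(\Omega^c)\le2\Delta T^{-2}$. Hence all the $Z_j$ lie in $\Omega$ with probability at least $1-2/T$.

On $\Omega$ we have $(q_0-q_{\nu_1})^2/q_{\nu_1}\le C(\sqrt{q_0}-\sqrt{q_{\nu_1}})^2$. Also $Q_{\nu_1}(\Omega^c)\le Q_0(\Omega^c)$. Therefore
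$$\int_\Omega\frac{q_0^2}{q_{\nu_1}}=\int_\Omega\frac{(q_0-q_{\nu_1})^2}{q_{\nu_1}}+2Q_0(\Omega)-Q_{\nu_1}(\Omega)\le1+C\Delta r^2.$$
So $E_0[\Lambda_{\nu_1}^{-1}1\{Z\in\Omega^n\}]\le e^{CK}$, and Markov's inequality finishes the proof. ∎

### 5.3 The optimal posterior

In each $\Theta_i$ choose a maximal set with pairwise $d$-distances greater than $r$, and let $\mathcal S$ be the union of these sets. A ball of radius $r/2$ contains at most one point of each set. Iterating Lemma 8 therefore gives
$$\#\{\nu\in\mathcal S:\ d(\nu,\nu_0)\le jr\}\le(2j)^{CK}\qquad(j\ge1,\ \nu_0\in\Theta).$$
In particular $\mathcal S$ is finite. Let $\Pi'$ be the uniform distribution on $\mathcal S$.

Given $\nu_0$, choose $\nu_1\in\mathcal S$ in the same cell with $d(\nu_0,\nu_1)\le r$. For every $\nu\in\mathcal S$,
$$\Pi'(\{\nu\}\mid Z)\le\min(1,\Lambda_\nu/\Lambda_{\nu_1})\le\sqrt{\Lambda_\nu/\Lambda_{\nu_1}},\qquad E_0\sqrt{\Lambda_\nu}\le e^{-Td^2(\nu,\nu_0)/2}.$$
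Apply Lemma 9 with $t=M^2K/4$. For all integers $M$ above a constant,
$$\begin{aligned}E_0\Pi'(d(\nu,\nu_0)>Mr\mid Z)&\le\frac2T+e^{CK-M^2K/4}+e^{M^2K/8}\sum_{j\ge M}(2j+2)^{CK}e^{-j^2K/2}\\&\le\frac2T+e^{-M^2K/8}.\end{aligned}$$
Since $d$ is bounded, integrating this tail bound gives $E_0\int d^2(\nu,\nu_0)\,d\Pi'(\nu\mid Z)\le Cr^2$. Together with (2), this is the posterior claim of Theorem 3.

Let $\hat\nu$ minimize $\int d^2(\cdot,\nu)\,d\Pi'(\nu\mid Z)$ over $\mathcal S$. Comparing with $\nu_1$ and using the triangle inequality gives $E_0d^2(\hat\nu,\nu_0)\le Cr^2$. This is the minimax upper bound.

### 5.4 The minimax lower bound

Fix $\lambda_0$ and $\sigma_0$, and let $H_0$ be uniform on $[-A,A]$. Now put $m=\lfloor\beta K\rfloor$ and $k=2m+1$, for a small constant $\beta>0$. Let $\mathcal W$ be the space of real-valued functions $p=p_a$, as in Section 4.1, with $\int p\,dH_0=0$. Its dimension is $2m$. Put $u_p=\lambda_0(pH_0)*\phi_{\sigma_0}$.

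Apply Lemma 5 to the points $-A+2A(l+u)/k$, $0\le l<k$, square, and integrate over $u\in[0,1]$. This gives the first inequality in
$$k^{-Ck}\|a\|_1^2\le\int p^2dH_0=\sum_ja_j\,\widehat{pH_0}(t_j)\le C\|a\|_1\|u_p\|_1.$$
For small $\beta$ we conclude that
$$\|p\|_\infty\le\|a\|_1\le T^{1/8}\|u_p\|_1.\tag{13}$$

Suppose $\|p\|_\infty\le\eta\le1$. Then $\nu_p=\nu_0+u_p$ lies in $\Theta$, has intensity $\lambda_0$, and satisfies $|u_p|\le\eta\nu_0$. Let $Y_1,\dots,Y_N$ be the jumps that make up $Z_1$. Then
$$\frac{q_{\nu_p}}{q_0}(Z_1)=E_0\Big[\prod_{j\le N}\Big(1+\frac{u_p}{\nu_0}(Y_j)\Big)\,\Big|\,Z_1\Big].$$
Put
$$S_p=E_0\Big[\sum_{j\le N}\frac{u_p}{\nu_0}(Y_j)\,\Big|\,Z_1\Big],\qquad\Xi=E_0[2^N1\{N\ge1\}\mid Z_1].$$
Expanding the product shows that
$$|q_{\nu_p}/q_0-1|\le\eta\,\Xi,\qquad|q_{\nu_p}/q_0-1-S_p|\le\eta^2\,\Xi.$$
By Jensen's inequality, $E_0(\Xi^2+\Xi^4)\le C\Delta$.

The map $p\mapsto S_p$ is linear, so $|p|_*=\|S_p\|_{L^2(Q_0)}/(2\sqrt\Delta)$ is a seminorm on $\mathcal W$. We use $|\sqrt{1+x}-1-x/2|\le x^2/2$ for $x\ge-1$, and we bound the Kullback–Leibler divergence by the $\chi^2$ divergence. For $\|p\|_\infty,\|p'\|_\infty\le\eta$ this gives
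$$\big|d(\nu_p,\nu_{p'})-|p-p'|_*\big|\le C\eta^2,\qquad\mathrm{KL}(Q_{\nu_p},Q_0)\le\Delta\,(2|p|_*+C\eta^2)^2.\tag{14}$$

Apply (14) and (2) to the pair $(tp,0)$ and let $t\to0$. This gives $\|u_p\|_1\le C|p|_*$. By (13), $|\cdot|_*$ is therefore a norm. For a constant $\varepsilon\in(0,1)$, on the ball $|p|_*\le\varepsilon r$ we may take $\eta=T^{-1/3}$, so that $\eta^2=o(r)$.

By volume comparison, this ball contains $4^m$ points at mutual distance at least $\varepsilon r/2$. By (14), the corresponding $\nu_p$ are $\varepsilon r/4$-separated in $d$ and satisfy $n\,\mathrm{KL}(Q_{\nu_p},Q_0)\le9\varepsilon^2K$. By Fano's inequality, every rule for identifying $p$ has worst-case error probability at least
$$1-\frac{9\varepsilon^2K+\log2}{m\log4},$$
which is at least $1/2$ for small $\varepsilon$. Hence the minimax risk is at least $\frac12(\varepsilon r/8)^2$. ∎
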